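\documentclass[11pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\theenumi{(\alph{enumi})}
\def\labelenumi{\theenumi}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Koh}{H}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
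\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\FF}{\breve{\mathcal{F}}}
\newcommand{\GG}{\breve{\mathcal{G}}}
\newcommand{\NN}{\breve{\mathcal{N}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ulD}{\underline{D}}
\newcommand{\ulH}{\underline{H}}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{On Period Morphisms onto the Period Spaces\\ of Rapoport and Zink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Rapoport and Zink attached a $p$-adic period space $\FF^{wa}_b$ to every isocrystal with $G$-structure and every cocharacter of $G$. Period morphisms from moduli spaces of $p$-divisible groups have been constructed only for certain minuscule cocharacters, and Hartl discovered that even these are rarely surjective.

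We prove that every period space, for any reductive group and any Hodge-Tate weights, is the exact image of an \'etale, $J(\BQ_p)$-equivariant period morphism defined on a smooth closed subspace of a Rapoport-Zink space. Hence all of $\FF^{wa}_b$ carries a $J(\BQ_p)$-linearized local system and a tower of \'etale covering spaces with perfectoid limit. The proof rests on an exact, fully faithful functor from filtered isocrystals of bounded rank and weights to filtered isocrystals with two weights. Over every complete valued field, an object is weakly admissible if and only if its image comes from a $p$-divisible group. In the cases treated by Hartl, the local system of Rapoport and Zink is a quotient of a degeneration of ours.
\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the question which $p$-adic period spaces are uniformized by $p$-divisible groups. Let $K_0=W(\BF_p^{\,\alg})[\frac1p]$, let $G$ be a reductive group over $\BQ_p$, let $b\in G(K_0)$, and let $\{\mu\}$ be a conjugacy class of cocharacters of $G$. Inside the flag variety $\FF$ of $\{\mu\}$, Rapoport and Zink \cite{RZ} define the \emph{period space} $\FF^{wa}_b$ of weakly admissible filtrations. The automorphism group $J(\BQ_p)$ of $b$ acts on it. The two classical examples are Drinfeld's upper halfspace and the projective space of Gross and Hopkins. Each is the image of an \'etale period morphism from a moduli space of $p$-divisible groups, and torsion points give it a $J(\BQ_p)$-equivariant tower of coverings. Rapoport \cite[Hope 4.2]{Rap95} asked for such towers in general. Rapoport and Zink \cite[p.~29]{RZ} proposed to obtain them by interpolating the crystalline representations at the classical points.

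This approach meets two obstacles. The first is that the theorem ``weakly admissible implies admissible'' of Colmez and Fontaine \cite{CF} fails over the residue fields of general Berkovich points. For two consecutive Hodge-Tate weights, Hartl \cite{Har} and Faltings \cite{Fal10} constructed the interpolating local system on an open subspace $\FF^0_b\subset\FF^{wa}_b$, the \emph{admissible locus}. For $\GL_n$ Hartl listed the few cases in which the two spaces agree. The construction was extended to all minuscule $\mu$ through the work of Fargues-Fontaine, Kedlaya-Liu and Scholze-Weinstein \cite{FF,KL,SW20}, and the cases of equality were determined by Chen, Fargues and Shen \cite{CFS} and by Chen \cite{Chen}. The second obstacle is that the definition of Fontaine's functor for a filtration over a field $L$ requires an embedding of $L$ into $\mathbf B^+_{\rm dR}$, unless $\mu$ is minuscule. For general $\mu$ the local system therefore lives on a subspace of the $\mathbf B^+_{\rm dR}$-Grassmannian \cite{SW20}, and it is not expected to exist on the flag variety; see \cite[Remark 2.4(a)]{Har}.

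\medskip

We show that both obstacles disappear if one allows $p$-divisible groups of larger height. Our main result is Theorem~\ref{ThmMain}. \emph{For every triple $(G,b,\{\mu\})$ with $\FF^{wa}_b\neq\emptyset$ there are a smooth Zariski closed subspace $\NN$ in the generic fiber of a Rapoport-Zink space, an action of $J(\BQ_p)$ on $\NN$ through quasi-isogenies, and an equivariant \'etale period morphism $\NN\to\FF^\an$ whose image is exactly $\FF^{wa}_b$.} Here $\mu$ need not be minuscule, $b$ need not be basic, and $G$ may be of any type, including $E_8$. The rational Tate module descends to a $J(\BQ_p)$-linearized local system on all of $\FF^{wa}_b$, and level structures give a tower of \'etale covering spaces with Hecke action and perfectoid limit.

The fiber of this local system at a classical point is not the crystalline representation of that point. It is the image of that representation under a fixed exact and fully faithful functor, so each of the two determines the other. This functor is not a tensor functor, and the Hecke group of our tower is a large $\GL_n(\BQ_p)$ instead of an inner form of $G$. We therefore do not prove the conjecture of Rapoport and Zink in its literal form. In Hartl's situation the two local systems are nevertheless closely related. Ours depends on a parameter $w$. For a special value of $w$ its domain shrinks to $\FF^0_b$, and it becomes an extension of the local system of Rapoport and Zink by a constant one. As a consequence, over any affinoid in $\FF^0_b$ each finite level of the Rapoport-Zink tower is dominated by a finite level of one of our towers (Theorem~\ref{ThmDeg}).

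\medskip

Behind the main result stands a substitute for the Colmez-Fontaine Theorem which holds over all fields and for all weights. In Section~\ref{SectFunctor} we define a functor $\Phi_w$ from filtered isocrystals of bounded dimension, with filtration jumps in $[0,k]$, to filtered isocrystals with jumps $0$ and $1$. For a suitable auxiliary isocrystal $W=\bigoplus_\lambda W_\lambda$ and vectors $w_1,\ldots,w_k\in W$ it is given by
\[
\Phi_w(\ulD)\;=\;\bigoplus_\lambda\Hom(W_\lambda,D_\lambda)\,,\qquad \Fil^1\;=\;\{\,f:\;f(w_j)\in\Fil^jD\text{ for }j=1,\ldots,k\,\}\,,
\]
where $D=\bigoplus_\lambda D_\lambda$ is the slope decomposition. Fontaine's functor imposes the $k$ conditions coming from the filtration on the $k$ first Taylor coefficients of a section on the Fargues-Fontaine curve. We impose them on its values at $k$ vectors, which makes sense over any base. In Theorem~\ref{ThmGood} we prove that \emph{there is one $w$, defined over $K_0$, such that over every complete extension $L$ of $K_0$ the object $\ulD$ is weakly admissible if and only if $\Phi_w(\ulD)$ comes from a $p$-divisible group over $\CO_L$.} In particular, crystalline representations of bounded dimension and weights embed fully faithfully into $p$-divisible groups up to isogeny (Corollary~\ref{CorGalois}), by a construction which is algebraic in the Hodge filtration. The same holds for semistable representations (Remark~\ref{RemSemistable}).

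The idea of detecting semistability by a general auxiliary object is due to Faltings \cite{Fal93}, for vector bundles on curves, and Le Potier \cite{LP} gave a proof by counting dimensions. There are versions for parabolic bundles and for quivers; see for example \cite{BD,DW}. On the Fargues-Fontaine curve, spaces of bundle maps were stratified by the image, and their dimensions counted, in \cite{BFH}. Our proof follows this pattern. The main point is that a single auxiliary object has to work for all Berkovich points of the period space at once. We achieve this by counting many sections simultaneously. We measure dimensions by Abhyankar's invariant of fields of definition, for which the necessary lemma is proved in Section~\ref{SectFields}. The count itself is carried out in Section~\ref{SectCount}.

\section{Period Spaces and Period Morphisms}\label{SectRecall}

We fix notation and state the known results that we use. All valued fields are extensions of $K_0$ with a valuation of rank one, and analytic spaces are meant in the sense of Berkovich. We write $\BC_p$ for the completion of $K_0^\alg$.

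An \emph{isocrystal} is a finite dimensional $K_0$-vector space $D$ with a Frobenius-linear bijection $\phi_D$. It has a slope decomposition $D=\bigoplus_\lambda D_\lambda$, and $t_N(D)=\sum_\lambda\lambda\dim D_\lambda$. We write $\Hom_\phi$ for morphisms of isocrystals. A \emph{filtered isocrystal} $\ulD$ over a field $L\supset K_0$ has in addition an exhaustive separated decreasing filtration of $D_L=D\otimes_{K_0}L$. Its \emph{jumps} are the $j$ with ${\rm gr}^jD_L\ne0$; they are the negatives of the Hodge-Tate weights. We put $t_H(\ulD)=\sum_jj\dim{\rm gr}^jD_L$. One calls $\ulD$ \emph{weakly admissible} if $t_H(\ulD)=t_N(\ulD)$ and $t_H(\ulD')\le t_N(\ulD')$ for every sub-isocrystal $D'\subset D$ with the induced filtration. This notion is invariant under extension of $L$. The weakly admissible objects over $L$ form an abelian category, in which exactness is tested on the underlying isocrystals.

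Let $(G,b,\{\mu\})$ be as in the introduction. The flag variety $\FF$ is defined over a finite extension $\breve E$ of $K_0$. A faithful representation $V$ of $G$ embeds it as a closed subvariety in a variety of flags of $V_{\breve E}$, and attaches to each point $\mu\in\FF(L)$ a filtered isocrystal $\ulD_{b,\mu}(V)=(V_{K_0},b\phi,\Fil^\bullet_\mu)$. The period space $\FF^{wa}_b\subset\FF^\an$ is the set of points where $\ulD_{b,\mu}(V)$ is weakly admissible. It is independent of $V$, open, and a countable union of affinoid domains; see \cite[1.18, 1.36]{RZ} and \cite[proof of Proposition 10.1]{Har}. It is stable under $J(\BQ_p)=\{g\in G(K_0):g^{-1}b\phi(g)=b\}$.

For a complete algebraically closed field $C$ let $X_C$ be the Fargues-Fontaine curve of the tilt of $C$, and let $i:\{\infty\}\to X_C$ be its distinguished point, which has residue field $C$.

\begin{theorem}[Fargues-Fontaine \cite{FF}]\label{ThmFF}
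There is an exact tensor functor $D\mapsto\CE(D)$ from isocrystals to vector bundles on $X_C$, such that $\CE(D)$ has fiber $D_C$ at $\infty$. Moreover:
\begin{enumerate}
\item\label{FFa} It is an equivalence between isoclinic isocrystals of slope $\lambda$ and semistable bundles of slope $-\lambda$. In particular $\Koh^0(X_C,\CO)=\BQ_p$.
\item Every vector bundle on $X_C$ is a direct sum of semistable ones.
\item\label{FFc} A vector bundle without negative slopes has no $\Koh^1$.
\end{enumerate}
The functor $\CE$, the divisor $\infty$, and the slopes of a bundle are compatible with extension of $C$.
\end{theorem}

We say that a filtered isocrystal $\ulH$ over a complete field $L$ is \emph{of Barsotti-Tate type} if its jumps lie in $\{0,1\}$ and its slopes lie in $[0,1]$. For $C\supset L$ we then consider the vector bundle
\begin{equation}\label{EqM}
\CM(\ulH)\;:=\;\ker\bigl(\CE(H,p^{-1}\phi_H)\longrightarrow i_*(H_C/\Fil^1H_C)\bigr)
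\end{equation}
of degree $t_H(\ulH)-t_N(\ulH)$. It corresponds to the $\phi$-module of \cite[Definition 5.2]{Har}. We call $\ulH$ \emph{admissible} if $\CM(\ulH)$ is trivial. This does not depend on $C$.

An isocrystal $H$ of dimension $n$ with slopes in $[0,1]$ is the covariant rational Dieudonn\'e module of a $p$-divisible group $\mathbf X$ over $\BF_p^{\,\alg}$ of height $n$ and dimension $n-t_N(H)$. Let $\Gr$ be the Grassmannian of $t_N(H)$-dimensional subspaces $\Fil^1\subset H$. Let $\GG$ be the Rapoport-Zink space of deformations of $\mathbf X$ by quasi-isogeny. The Hodge filtration defines the \emph{period morphism} $\breve\pi:\GG^\an\to\Gr^\an$. It is \'etale and equivariant for the group ${\rm Aut}_\phi(H)$ of quasi-isogenies of $\mathbf X$; see \cite[Chapter 5]{RZ}.

\begin{theorem}[Hartl, Faltings, Scholze-Weinstein]\label{ThmKnown}\mbox{}
\begin{enumerate}
\item\label{Ka} The set $\Gr^0\subset\Gr^\an$ of admissible points is open, and its points are weakly admissible.
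\item\label{Kb} The image of $\breve\pi$ is $\Gr^0$. An $L$-valued point of $\Gr$ is admissible if and only if it comes from a $p$-divisible group over $\CO_L$.
\item\label{Kc} The rational Tate module descends to an ${\rm Aut}_\phi(H)$-linearized local system of $\BQ_p$-vector spaces on $\Gr^0$. The spaces $\GG^\an_{\wt K}$ of level structures, for compact open $\wt K\subset\GL_n(\BQ_p)$, are \'etale covering spaces of $\Gr^0$ in the sense of de Jong \cite{dJ}. Over $\BC_p$ their limit, as a diamond, is a perfectoid space.
\end{enumerate}
\end{theorem}

See \cite[Proposition 6.3, Theorems 6.6 and 7.3]{Har}, \cite{Fal10}, and \cite[Theorems 6.2.1 and 6.3.4]{SW13}. If $L/K_0$ is finite, the admissible objects of Barsotti-Tate type over $L$ form a category equivalent to that of $p$-divisible groups over $\CO_L$ up to isogeny; see \cite{Bre,Kis}.

\section{Fields of Definition of Sections}\label{SectFields}

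For an extension $L'/L$ of valued fields, with residue fields $\kappa'/\kappa$, Abhyankar's invariant is
\[
d(L'/L)\;:=\;{\rm trdeg}(\kappa'/\kappa)\;+\;\dim_\BQ\bigl((|L'^\times|/|L^\times|)\otimes\BQ\bigr)\,.
\]
It is additive in towers, and it vanishes for algebraic extensions and for completions. Abhyankar's inequality says that $d(L'/L)\le{\rm trdeg}(L'/L)$; see \cite[VI, \S10.3]{Bou}.

If $a$ is a finite family of elements in a complete algebraically closed extension of $L$, we write $L\{a\}$ for the smallest complete algebraically closed subfield which contains $L$ and $a$. Then
\begin{equation}\label{EqAbh}
d(L\{a\}/L)\;\le\;{\rm trdeg}(L(a)/L)\,.
\end{equation}
Part \ref{Fb} of the next lemma is a pointwise form of the fact that the sections of a bundle without negative slopes form a Banach-Colmez space \cite{Col} whose dimension is the degree of the bundle.

\begin{lemma}\label{LemFields}
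Let $\CP$ be a vector bundle on $X_C$.
\begin{enumerate}
\item\label{Fa} If $\CP$ has a positive slope, there is a surjection $\ell:\CP\to i_*C$ such that $\ell:\Koh^0(X_{C'},\CP)\to C'$ is surjective for every complete algebraically closed $C'\supset C$. If $\CP$ has no negative slope, one can arrange that $\ker\ell$ has none either.
\item\label{Fb} Assume that $\CP$ has no negative slope, and let $f\in\Koh^0(X_{C'},\CP)$. Then $f$ comes from $\Koh^0(X_{C_1},\CP)$ for a complete algebraically closed field $C\subset C_1\subset C'$ with $d(C_1/C)\le\deg\CP$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Fa} By projecting to a direct summand we may assume that $\CP$ is semistable of positive slope. Let $\ell$ be any surjection and let $\CK=\ker\ell$. If $\CK'\subsetneq\CK$ is a subbundle and $\CK''$ is its saturation in $\CP$, then
\[
\deg(\CK/\CK')\;=\;\deg\CP-1-\deg\CK'\;\ge\;\deg(\CP/\CK'')-1\;\ge\;0\,,
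\]
because a non-zero quotient bundle of $\CP$ has positive degree. So $\CK$ has no negative slope, and $\Koh^1(X_{C'},\CK)=0$ by Theorem~\ref{ThmFF}\ref{FFc}.

\ref{Fb} We use induction on $\deg\CP$, for all $C$ simultaneously. If $\deg\CP=0$, then $\CP$ is trivial and all its sections are defined over $C$. Otherwise choose $\ell$ as in \ref{Fa} and put $a=\ell(f)\in C'$. There is a section $f'$ over $C\{a\}$ with $\ell(f')=a$. Then $f-f'$ is a section of $\ker\ell$, which has degree $\deg\CP-1$ and no negative slope. We apply the induction hypothesis to $f-f'$ with ground field $C\{a\}$, and conclude by $d(C\{a\}/C)\le1$.
\end{proof}

\section{Constructing Filtered Isocrystals of Barsotti-Tate Type}\label{SectFunctor}

We fix positive integers $h$ and $k$ and a non-empty finite set $\Lambda\subset\BQ\cap[0,k]$. A filtered isocrystal will be called \emph{bounded} if its dimension is at most $h$, its slopes lie in $\Lambda$, and its jumps lie in $[0,k]$. Let $s$ be a positive integer with $s\Lambda\subset\BZ$. We define $m$ and choose an integer $r$ as follows:
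\begin{equation}\label{EqR}
m\;:=\;\tfrac12h(h-1)+1\,,\qquad r\equiv1\pmod s\,,\qquad r\;>\;skmh\,.
\end{equation}
For $\lambda\in\Lambda$ the number $(r-1)\lambda+k$ is an integer. So there is an isoclinic isocrystal
\[
W_\lambda\quad\text{of dimension }r\text{ and slope}\quad\lambda+\frac{k-\lambda}{r}\,.
\]
We put $W=\bigoplus_{\lambda\in\Lambda}W_\lambda$. Let $w=(w_1,\ldots,w_k)\in W_L^k$, and denote the component of $w_j$ in $W_{\lambda,L}$ by $w_{j,\lambda}$. We call $w$ a \emph{frame} if $w_{1,\lambda},\ldots,w_{k,\lambda}$ are linearly independent for every $\lambda$. Frames exist because $r>k$.

\begin{definition}\label{DefPhi}
Let $w\in W_L^k$ be a frame and let $\ulD$ be a bounded filtered isocrystal over $L$. We define the filtered isocrystal $\Phi_w(\ulD)=\ulH$ by
\begin{gather*}
H\;:=\;\bigoplus_{\lambda\in\Lambda}\Hom_{K_0}(W_\lambda,D_\lambda)\;\subset\;\Hom_{K_0}(W,D)\,,\qquad\phi_H(f)\;:=\;p\cdot\phi_D\circ f\circ\phi_W^{-1}\,,\\
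\Fil^1H_L\;:=\;\{\,f\in H_L:\;f(w_j)\in\Fil^jD_L\text{ for }j=1,\ldots,k\,\}\,,
\end{gather*}
together with $\Fil^0H_L=H_L$ and $\Fil^2H_L=0$. A morphism $u$ is sent to $f\mapsto u\circ f$.
\end{definition}

The summand of $H$ indexed by $\lambda$ is isoclinic of slope $1-\frac{k-\lambda}r$. So $\ulH$ is of Barsotti-Tate type, and different summands have different slopes. Since $w$ is a frame, the map
\begin{equation}\label{EqEv}
\ev_w:\;H_L\longrightarrow D_L^k\,,\qquad f\longmapsto\bigl(f(w_1),\ldots,f(w_k)\bigr)
\end{equation}
is surjective, and $\Fil^1H_L$ is the preimage of $\prod_j\Fil^jD_L$. By \eqref{EqM}, a section of $\CM(\ulH)$ over $X_C$ is a family $f$ of bundle maps $f_\lambda:\CE(W_\lambda)\to\CE(D_\lambda)$ whose fiber $f(\infty):W_C\to D_C$ satisfies
\begin{equation}\label{EqSection}
f(\infty)(w_j)\;\in\;\Fil^jD_C\qquad\text{for }j=1,\ldots,k\,.
\end{equation}

\begin{lemma}\label{LemDegree}
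One has $t_H(\Phi_w(\ulD))-t_N(\Phi_w(\ulD))=t_H(\ulD)-t_N(\ulD)$. If $\Phi_w(\ulD)$ is admissible, then $\ulD$ is weakly admissible.
\end{lemma}

\begin{proof}
From the slopes we get $\dim H-t_N(H)=k\dim D-t_N(D)$. From \eqref{EqEv} we get
\[
\dim H-t_H(\ulH)\;=\;\sum_{j=1}^k\dim(D_L/\Fil^jD_L)\;=\;k\dim D-t_H(\ulD)\,.
\]
This proves the equality. If $\Phi_w(\ulD)$ is admissible, it is weakly admissible by Theorem~\ref{ThmKnown}\ref{Ka}. For a sub-isocrystal $D'\subset D$ with the induced filtration, $\Phi_w(\ulD')$ is a sub-isocrystal of $\Phi_w(\ulD)$ with the induced filtration. The second assertion follows by applying the equality to $\ulD'$.
\end{proof}

We call a frame $w$ \emph{rigid} if for each $\lambda$ the only elements $a\in\End_\phi(W_\lambda)$ with $aw_{k,\lambda}\in Lw_{1,\lambda}+\ldots+Lw_{k,\lambda}$ are the scalars in $\BQ_p$. This is unaffected by extension of $L$.

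\begin{proposition}\label{PropFull}
If $w$ is rigid, then $\Phi_w$ is fully faithful on bounded filtered isocrystals with $\Fil^k=0$.
\end{proposition}

\begin{proof}
Faithfulness is clear. Let $U:\Phi_w(\ulD)\to\Phi_w(\ulD')$ be a morphism. It respects the decomposition indexed by $\Lambda$, because this is the slope decomposition. The isocrystals $\End_{K_0}(W_\lambda)$ and $\Hom_{K_0}(D_\lambda,D'_\lambda)$ are isoclinic of slope zero, so they have bases of Frobenius invariants. Let $(u_\nu)_\nu$ be such a basis of the second one. Then on the summand indexed by $\lambda$ we can write
\[
U(f)\;=\;\sum_\nu u_\nu\circ f\circ a_\nu\qquad\text{with }a_\nu\in\End_\phi(W_\lambda)\,.
\]
Let $\xi$ be a linear form on $W_{\lambda,L}$ which kills all $w_{j,\lambda}$, and let $v\in D_{\lambda,L}$. The map $f=\xi(\,\cdot\,)v$ lies in $\Fil^1$. Hence $U(f)(w_k)\in\Fil^kD'_L=0$, that is, $\sum_\nu\xi(a_\nu w_{k,\lambda})\,u_\nu(v)=0$. As $v$ is arbitrary and the $u_\nu$ are linearly independent over $L$, we get $\xi(a_\nu w_{k,\lambda})=0$. As $\xi$ is arbitrary and $w$ is rigid, all $a_\nu$ are scalars. So $U(f)=u\circ f$ for some $u\in\Hom_\phi(D,D')$.

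For $v\in\Fil^jD_L$ there is by \eqref{EqEv} an $f\in\Fil^1H_L$ with $f(w_j)=v$. Then $u(v)=U(f)(w_j)$ lies in $\Fil^jD'_L$. Thus $u$ respects the filtrations.
\end{proof}

The size of $r$ enters through the following lemma. It is the reason why only sub-isocrystals, and no other subbundles of $\CE(D)$, will matter for the admissibility of $\Phi_w(\ulD)$.

\begin{lemma}\label{LemImage}
Let $P$ be an isoclinic isocrystal of slope $\lambda\in\Lambda$ and of dimension at most $mh$. Then the image of any map $\CE(W_\lambda)\to\CE(P)$ on $X_C$ equals $\CE(P')$ for a sub-isocrystal $P'\subset P$.
\end{lemma}

\begin{proof}
The image $\mathcal I$ is a vector bundle of some rank $\rho\le mh$. Since $\CE(W_\lambda)$ and $\CE(P)$ are semistable,
\[
-\rho\cdot\frac{k-\lambda}r\;\le\;\deg\mathcal I+\rho\lambda\;\le\;0\,.
\]
The middle term lies in $\frac1s\BZ$, and the left term is greater than $-\frac1s$ by \eqref{EqR}. So $\deg\mathcal I=-\rho\lambda$. A non-zero subsheaf of a semistable bundle which has the same slope is itself semistable. Now apply Theorem~\ref{ThmFF}\ref{FFa}.
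\end{proof}

\section{Admissibility for a General Frame}\label{SectCount}

We keep the notation of Section~\ref{SectFunctor} and put $e:=k\dim W$. A $K_0$-basis of $W$ identifies $w\in W_L^k$ with its $e$ coordinates. We call $w$ \emph{generic} if $d(K_0(w)/K_0)=e$. By Abhyankar's inequality a generic $w$ lies in no proper Zariski closed subset defined over $K_0$. In particular it is a frame. Note that in the next theorem the filtration may depend on $w$ in any way.

\begin{theorem}\label{ThmGeneric}
Let $C$ be complete and algebraically closed, let $w\in W_C^k$ be generic, and let $\ulD$ be a bounded weakly admissible filtered isocrystal over $C$. Then $\Phi_w(\ulD)$ is admissible.
\end{theorem}

\begin{proof}
(a) The filtration is a point of a flag variety over $K_0$ of dimension at most $m-1$. So by \eqref{EqAbh} it is defined over a complete algebraically closed subfield $C_0\subset C$ with
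\begin{equation}\label{Eq1}
d(C_0/K_0)\;\le\;m-1\,.
\end{equation}
We may replace $C$ by $C_0\{w\}$. Since $w$ is generic, $d(C/K_0)\ge e$.

Assume that $\CM:=\CM(\Phi_w(\ulD))$ is not trivial. It has degree zero by Lemma~\ref{LemDegree}, so it has a positive slope. Let $\ell:\CM\to i_*C$ be as in Lemma~\ref{LemFields}\ref{Fa}. Equip $C(z_1,\ldots,z_m)$ with the Gau{\ss} norm and let $C'$ be a completed algebraic closure of it. We choose sections
\[
f_1,\ldots,f_m\;\in\;\Koh^0(X_{C'},\CM)\qquad\text{with}\qquad\ell(f_\nu)=z_\nu\,.
\]
We will obtain a contradiction by adjoining to $C_0$ first these sections and then $w$.

\medskip
(b) Together the $f_\nu$ define a map $f:\CE(W)\to\CE(D^{\oplus m})$ on $X_{C'}$ which sends $\CE(W_\lambda)$ to $\CE(D_\lambda^{\oplus m})$. By Lemma~\ref{LemImage} its image is $\CE(D')$ for a sub-isocrystal $D'\subset D^{\oplus m}$. So $f$ is a section of
\[
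\CP\;:=\;\bigoplus_{\lambda\in\Lambda}\CE(W_\lambda)^\vee\otimes\CE(D'_\lambda)\,.
\]
This bundle comes from an isocrystal, and hence is defined over $C_0$. Its summand indexed by $\lambda$ is semistable of rank $r\dim D'_\lambda$ and slope $\frac{k-\lambda}r\ge0$. By Lemma~\ref{LemFields}\ref{Fb} the section $f$ is defined over a complete algebraically closed field $C_0\subset C_1\subset C'$ with
\begin{equation}\label{Eq2}
d(C_1/C_0)\;\le\;\deg\CP\;=\;k\dim D'-t_N(D')\,.
\end{equation}

\medskip
(c) We give $D'$ the filtration induced from $\ulD^{\oplus m}$. It is defined over $C_0$. The fiber $f(\infty):W_{C_1}\to D'_{C_1}$ is surjective, because $f$ maps onto $\CE(D')$ over $C'$. So the preimage of $\Fil^jD'_{C_1}$ is a subspace of $W_{C_1}$ of codimension $\dim D'-\dim\Fil^jD'_{C_1}$. By \eqref{EqSection} the vector $w_j$ lies in the $C'$-span of this subspace. Summing over $j$, we see that $w$ lies in a linear subspace of $W_{C'}^k$ which is defined over $C_1$ and has codimension $k\dim D'-t_H(\ulD')$. For $C_2:=C_1\{w\}$ we obtain from \eqref{EqAbh}
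\begin{equation}\label{Eq3}
d(C_2/C_1)\;\le\;e-k\dim D'+t_H(\ulD')\,.
\end{equation}

\medskip
(d) We add \eqref{Eq1}, \eqref{Eq2} and \eqref{Eq3}. Since $\ulD^{\oplus m}$ is weakly admissible, this gives
\[
d(C_2/K_0)\;\le\;e+m-1+t_H(\ulD')-t_N(\ulD')\;\le\;e+m-1\,.
\]
On the other hand $C_2$ contains $C=C_0\{w\}$. The bundle maps $f_\nu$ are defined over $C_2$ and satisfy \eqref{EqSection}, so they lie in $\Koh^0(X_{C_2},\CM)$. As $\ell$ is defined over $C$, the elements $z_\nu=\ell(f_\nu)$ lie in $C_2$. Their residue classes are algebraically independent over the residue field of $C$. Therefore
\[
d(C_2/K_0)\;=\;d(C_2/C)+d(C/K_0)\;\ge\;m+e\,.
\]
This contradiction proves the theorem.
\end{proof}

Next we pass from generic frames to frames over $K_0$.

\begin{definition}
Let $K/K_0$ be finite. A frame $w\in W_K^k$ is \emph{good} if it is rigid and if, for every complete extension $L/K$ and every bounded filtered isocrystal $\ulD$ over $L$,
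\[
\ulD\text{ is weakly admissible}\quad\Longleftrightarrow\quad\Phi_w(\ulD)\text{ is admissible.}
\]
By Theorem~\ref{ThmKnown}\ref{Kb} the condition on the right says that $\Phi_w(\ulD)$ comes from a $p$-divisible group over $\CO_L$.
\end{definition}

\begin{theorem}\label{ThmGood}
For every finite extension $K/K_0$, in particular for $K=K_0$, the good frames are dense in $W_K^k$ for the $p$-adic topology.
\end{theorem}

\begin{proof}
Let $\BA$ be the $K_0$-analytic affine space of dimension $e$ associated with $W^k$. We call a subset of $\BA$ \emph{thin} if it is closed and contains no generic point.

\medskip
(a) We claim that the preimage of a thin set $\Sigma$ under the continuous map $W_K^k\to\BA$ is nowhere dense. Otherwise this closed set contains a ball $w'+p^c\CO_K^e$. Let $\eta\in\BA$ be the Gau{\ss} point of the ball. It is generic. The residue field of $K$ is infinite. So for finitely many polynomials $g_1,\ldots,g_t$ there is a point $w$ in the ball with $|g_\nu(w)|=|g_\nu|_\eta$ for all $\nu$. Thus $\eta$ lies in the closure of the image of the ball, and hence in $\Sigma$. This is impossible.

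By Baire's theorem it now suffices to find countably many thin sets outside of which every $w\in W_K^k$ is good. The first one is the set $\Sigma_0$ of points which are not frames.

\medskip
(b) Let $S_\lambda$ be the unit sphere, for some norm, in the finite dimensional $\BQ_p$-vector space of elements of trace zero in $\End_\phi(W_\lambda)$. Let $\Sigma^\lambda\subset\BA$ be the set of points at which
\[
aw_{k,\lambda}\wedge w_{1,\lambda}\wedge\ldots\wedge w_{k,\lambda}\;=\;0\qquad\text{for some }a\in S_\lambda\,.
\]
The equation is linear in $a$ and polynomial in $w$, so it defines a closed subset of the topological product $S_\lambda\times\BA$. Since $S_\lambda$ is compact, $\Sigma^\lambda$ is closed. For fixed $a$ the equation defines a proper Zariski closed subset over $K_0$, because $a$ is not a scalar and $r>k$. So $\Sigma^\lambda$ is thin. A frame outside all $\Sigma^\lambda$ is rigid.

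\medskip
(c) There are finitely many possibilities for the isocrystal $D$ and for the dimensions of the $\Fil^j$ of a bounded weakly admissible object. For each of them we cover the period space in the corresponding variety of flags of $D$ by countably many affinoid domains $U$. Definition~\ref{DefPhi} gives a morphism
\[
U\times_{K_0}(\BA\smallsetminus\Sigma_0)\;\longrightarrow\;\Gr^\an
\]
to the Grassmannian of Section~\ref{SectRecall} for $H$. The preimage of $\Gr^\an\smallsetminus\Gr^0$ is closed by Theorem~\ref{ThmKnown}\ref{Ka}. As $U$ is affinoid, the projection to $\BA\smallsetminus\Sigma_0$ is a proper map of locally compact spaces. So the image of this preimage is closed in $\BA\smallsetminus\Sigma_0$, and its union $\Sigma_U$ with $\Sigma_0$ is closed in $\BA$. By Theorem~\ref{ThmGeneric} the set $\Sigma_U$ is thin.

For $w$ outside all $\Sigma_U$, weak admissibility of $\ulD$ implies admissibility of $\Phi_w(\ulD)$ over every $L$. The converse holds for all frames by Lemma~\ref{LemDegree}.
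\end{proof}

\begin{corollary}\label{CorGalois}
Let $h,k\ge1$. There are an integer $r$ and, for every finite extension $L/K_0$, an exact and fully faithful functor
\[
\left\{\begin{array}{c}\text{crystalline representations of }\Gal(L^\alg/L)\\ \text{of dimension $\le h$, with jumps in }[0,k-1]\end{array}\right\}\longrightarrow\left\{\begin{array}{c}p\text{-divisible groups over }\CO_L\\ \text{up to isogeny}\end{array}\right\}.
\]
These functors are compatible with extension of $L$. A representation with filtered isocrystal $\ulD$ is sent to a group of height $r\dim D$ and dimension $k\dim D-t_H(\ulD)$.
\end{corollary}

\begin{proof}
Let $\Lambda$ consist of all fractions in $[0,k]$ with denominator at most $h$. Then the filtered isocrystals of these representations are bounded and weakly admissible. Choose a good frame $w$ over $K_0$ and compose Fontaine's functor with $\Phi_w$. The functor $\Phi_w$ is exact on underlying isocrystals, and it is fully faithful by Proposition~\ref{PropFull}.
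\end{proof}

\begin{remark}
Shram \cite[Theorem A(i)]{Shr} has recently shown that every period space is covered by the $J(\BQ_p)$-translates of one compact set. Translating $U$ does not change $\Sigma_U$. So with his result finitely many thin sets suffice, and there is an open dense set of good frames. One can then take the coordinates of $w$ in a finite unramified extension of $\BQ_p$. We will not use this.
\end{remark}

\begin{remark}\label{RemSemistable}
Theorem~\ref{ThmGood} extends to filtered $(\phi,N)$-modules, and Corollary~\ref{CorGalois} extends to semistable representations. The monodromy operator $N$ lowers slopes by $1$, so $N^{k+1}=0$. Assume in addition that $r>k(k+1)$. In Definition~\ref{DefPhi} replace $w_j$ by $k+1$ vectors $w_j^{(0)},\ldots,w_j^{(k)}$, and replace $f(w_j)$ by $\sum_\nu N^\nu f(w_j^{(\nu)})$. Frames, rigidity and the number $e$ now refer to all $k(k+1)$ vectors, with $w_k^{(0)}$ in the role of $w_k$. The proofs need three changes.

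First, in step (c) of the proof of Theorem~\ref{ThmGeneric} the map $\sum_\nu N^\nu f(\infty)$ sends $W^{k+1}_{C_1}$ onto $D''_{C_1}$, where $D''=\sum_\nu N^\nu D'$ is stable under $N$. So the codimension found there becomes
\[
k\dim D''-t_H(\ulD'')\;\ge\;k\dim D''-t_N(D'')\;\ge\;k\dim D'-t_N(D')\,.
\]
The second inequality holds because all slopes are at most $k$. This is what step (d) requires. Second, in the proof of Theorem~\ref{ThmGood} one uses that there are finitely many isomorphism classes of pairs $(D,N)$, by the Jordan decomposition of $N$. Third, in Proposition~\ref{PropFull} one takes the component of slope $\lambda$ of the condition for $j=k$ and finds $U(f)=u\circ f$ as before. Now let $f(w_k^{(0)})=-Nv$ and $f(w_k^{(1)})=v$, and let $f$ vanish on the other vectors. Then $f\in\Fil^1$, and $U(f)\in\Fil^1$ gives $uNv=Nuv$.
\end{remark}

\section{The Period Morphism}\label{SectMain}

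We can now prove our main result. For a $p$-divisible group $\mathbf X$ over $\BF_p^{\,\alg}$ we use the notation $\GG$, $\Gr$, $\Gr^0$, $\breve\pi$ of Section~\ref{SectRecall}, with scalars extended to $\breve E$.

\begin{theorem}\label{ThmMain}
Let $G$ be a reductive group over $\BQ_p$, let $b\in G(K_0)$, and let $\{\mu\}$ be any conjugacy class of cocharacters with $\FF^{wa}_b\ne\emptyset$. Let $V$ be a faithful representation of $G$. Then there are a $p$-divisible group $\mathbf X$ over $\BF_p^{\,\alg}$, of some height $n$, an embedding of $J(\BQ_p)$ into the group of quasi-isogenies of $\mathbf X$, and a $J(\BQ_p)$-equivariant closed immersion $\iota:\FF\to\Gr$ with the following properties.
\begin{enumerate}
\item\label{Ma} One has $\iota^{-1}(\Gr^0)=\FF^{wa}_b$. The Zariski closed subspace $\NN:=\GG^\an\times_{\Gr^\an}\FF^\an$ of $\GG^\an$ is smooth and stable under $J(\BQ_p)$. The period morphism $\NN\to\FF^\an$ is \'etale and equivariant, and its image is $\FF^{wa}_b$.
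\item\label{Mb} The rational Tate module of the universal $p$-divisible group over $\NN$ descends to a $J(\BQ_p)$-linearized local system $\CV$ on $\FF^{wa}_b$. Its level structures form a tower $(\NN_{\wt K})_{\wt K\subset\GL_n(\BQ_p)}$ of \'etale covering spaces of $\FF^{wa}_b$, with an action of $J(\BQ_p)$ and a commuting Hecke action of $\GL_n(\BQ_p)$. Over $\BC_p$ the limit of the tower is a perfectoid space.
\item\label{Mc} For $L/\breve E$ finite and $\mu\in\FF^{wa}_b(L)$, the Galois representation $\CV_\mu$ is the image of $V_{\rm cris}(\ulD_{b,\mu}(V))$ under an exact and fully faithful functor which does not depend on $\mu$. In particular, for $\mu,\mu'\in\FF^{wa}_b(L)$,
\[
\Hom_{\Gal(L^\alg/L)}(\CV_\mu,\CV_{\mu'})\;=\;\Hom\bigl(\ulD_{b,\mu}(V),\ulD_{b,\mu'}(V)\bigr)\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
A Tate twist shifts the slopes and the jumps of $\ulD_{b,\mu}(V)$ by the same integer, and it does not affect weak admissibility. Let $\ulD_\mu=(D,\Fil^\bullet_\mu)$ be a twist with non-negative slopes and jumps. Let $h=\dim V$, let $\Lambda$ be the set of slopes of $D$, and let $k$ be larger than all slopes and jumps. Choose $r$ as in \eqref{EqR}, and choose a good frame $w$ over $K_0$ by Theorem~\ref{ThmGood}.

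The isocrystal $H$ underlying $\Phi_w(\ulD_\mu)$ does not depend on $\mu$. Let $\mathbf X$ be a corresponding $p$-divisible group; it has height $n=rh$. The group $J(\BQ_p)$ acts faithfully on $D$, and hence on $H$. Since $\FF^{wa}_b\ne\emptyset$, Lemma~\ref{LemDegree} shows that $\Fil^1\Phi_w(\ulD_\mu)$ has dimension $t_N(H)$. So $\iota(\mu):=\Fil^1\Phi_w(\ulD_\mu)$ defines an equivariant morphism $\FF\to\Gr$. It is the composition of the closed immersions
\[
\FF\;\longrightarrow\;\prod_{j=1}^k\Grass(D)\;\longrightarrow\;\Grass(D^k)\;\xrightarrow{\;\ev_w^{-1}\;}\;\Gr\,,
\]
where the Grassmannians parametrize subspaces of the appropriate dimensions.

\ref{Ma} The equality $\iota^{-1}(\Gr^0)=\FF^{wa}_b$ holds because $w$ is good. The rest follows by base change from the properties of $\breve\pi$ and from Theorem~\ref{ThmKnown}\ref{Kb}, as $\FF$ is smooth.

\ref{Mb} We pull back the local system and the tower of Theorem~\ref{ThmKnown}\ref{Kc} along $\iota$. The limit of the new tower is Zariski closed in a perfectoid space. So it is perfectoid by \cite[Lemma 2.2.2]{Sch}.

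\ref{Mc} The fiber $\CV_\mu$ is the rational Tate module of the $p$-divisible group associated with $\Phi_w(\ulD_\mu)$. The required functor is thus composed of Fontaine's functor, the Tate twist, $\Phi_w$, and the rational Tate module. Each of these is exact and fully faithful; for the last two this is Proposition~\ref{PropFull} and Tate's theorem.
\end{proof}

For parts \ref{Ma} and \ref{Mb} it suffices that the slopes and jumps lie in $[0,k]$. The condition $\Fil^k=0$ is used only in \ref{Mc}.

\begin{example}
Let $G=\GL_5$, let $b$ be isoclinic of slope $\frac25$, and let $\mu=(1,1,0,0,0)$. This is \cite[Example 6.7]{Har}. Here $\FF^{wa}_b$ is the whole Grassmannian $\Grass(2,5)$, but the periods of $p$-divisible groups of dimension $3$ and height $5$ do not fill it. We may take $k=1$, $s=5$, $m=11$ and $r=276$. This gives a family of $p$-divisible groups of dimension $3$ and height $1380$ whose period morphism is \'etale and surjective onto $\Grass(2,5)$. It is equivariant for the unit group of the division algebra $\End_\phi(D)$.
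\end{example}

\begin{example}
Let $G=\GL_2$, $b=p$ and $\mu=(2,0)$, which is not minuscule. Then $J(\BQ_p)=\GL_2(\BQ_p)$, and $\FF^{wa}_b$ is Drinfeld's upper half plane $\BP^1\smallsetminus\BP^1(\BQ_p)$. We may take $k=3$, $s=1$, $m=2$ and any $r\ge13$. We obtain a $\GL_2(\BQ_p)$-linearized local system of rank $2r$ on the upper half plane, which comes from $p$-divisible groups of dimension $4$. By Theorem~\ref{ThmMain}\ref{Mc} its fibers at classical points have only scalar endomorphisms.
\end{example}

\section{Relation with the Local System of Rapoport and Zink}\label{SectDeg}

In this section we work in the situation of \cite{Har}. That is, we assume that $\ulD_\mu$, a Tate twist of $\ulD_{b,\mu}(V)$, is itself of Barsotti-Tate type. Let $\FF^0_b$ be the locus where $\ulD_\mu$ is admissible. Let $\CV^{\rm RZ}$ be the local system on it, which is obtained by applying Theorem~\ref{ThmKnown} to $D$. We take $k=1$ and extend scalars to $\BC_p$ throughout. As in Section~\ref{SectMain}, every frame $w\in W_{\BC_p}$ gives a closed immersion $\iota_w$. Put $\FF_w:=\iota_w^{-1}(\Gr^0)$, and let $\CV_w$ be the $J(\BQ_p)$-linearized local system on $\FF_w$ obtained by pullback. If $w$ is good, then $\FF_w=\FF^{wa}_b$.

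\begin{theorem}\label{ThmDeg}
There is a frame $w^0\in W_{\BC_p}$ with the following properties.
\begin{enumerate}
\item\label{Da} One has $\FF_{w^0}=\FF^0_b$, and there is a $J(\BQ_p)$-equivariant exact sequence
\[
0\longrightarrow A\longrightarrow\CV_{w^0}\longrightarrow\CV^{\rm RZ}\longrightarrow0\,,
\]
where $A$ is the constant local system given by a representation of $J(\BQ_p)$.
\item\label{Db} Let $Y$ be a strictly affinoid space with a morphism to $\FF^0_b$, let $T$ be a $\BZ_p$-lattice in $\CV^{\rm RZ}|_Y$, and let $c\ge1$. For all $w$ close enough to $w^0$, the space $Y$ maps to $\FF_w$, and $\CV_w|_Y$ contains a $\BZ_p$-lattice $T_w$ such that $T/p^cT$ is a quotient of $T_w/p^cT_w$. In particular this holds for some good frame $w$.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{Da} For $\lambda\in\Lambda$ let $Q_\lambda$ be the isoclinic isocrystal of dimension $r-1$ and slope $\lambda$. Let $\CO(-1)=\CE(K_0,p\phi)$. There is an exact sequence
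\[
0\longrightarrow\CO(-1)\xrightarrow{\;\alpha_\lambda\;}\CE(W_\lambda)\longrightarrow\CE(Q_\lambda)\longrightarrow0
\]
on $X_{\BC_p}$. Indeed, ranks and degrees add up. For $\lambda=1$ we take a split sequence. For $\lambda<1$ we use \cite[Theorem 1.1.2]{BFH}, by which a semistable bundle is an extension of any two semistable bundles whose ranks and degrees add up to its own, provided the subbundle has the smaller slope. We put $w^0:=\sum_\lambda\alpha_\lambda(\infty)(1)$. All components of $w^0$ are non-zero, so it is a frame.

Composition with the $\alpha_\lambda$ defines a surjection
\[
\CE(H,p^{-1}\phi_H)\;=\;\bigoplus_\lambda\CE(W_\lambda)^\vee\otimes\CE(D_\lambda)\;\longrightarrow\;\CO(-1)^\vee\otimes\CE(D)\;=\;\CE(D,p^{-1}\phi_D)\,.
\]
Its kernel is $A\otimes_{\BQ_p}\CO$ for $A:=\bigoplus_\lambda\Hom_\phi(Q_\lambda,D_\lambda)$, and its fiber at $\infty$ is $\ev_{w^0}$. So \eqref{EqM} gives a $J(\BQ_p)$-equivariant exact sequence
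\begin{equation}\label{EqDeg}
0\longrightarrow A\otimes_{\BQ_p}\CO\longrightarrow\CM(\Phi_{w^0}(\ulD_\mu))\longrightarrow\CM(\ulD_\mu)\longrightarrow0\,.
\end{equation}
All three terms have degree zero and the first one is trivial. So the second is semistable if and only if the third is. This proves $\FF_{w^0}=\FF^0_b$.

The sequence \eqref{EqDeg} exists in the same way on the relative curve $X_S$, for every perfectoid space $S$ over $\FF^0_b$. Vector bundles on $X_S$ which are pointwise trivial are equivalent to $\BQ_p$-local systems on $S$; see \cite{KL} or \cite[Corollary II.2.20]{FS}. Under this equivalence $\CM$ corresponds to the rational Tate module; see \cite[Theorem 24.2.5]{SW20}. This yields the sequence of local systems.

\ref{Db} We first find a lattice $T_0\subset\CV_{w^0}|_Y$ which maps onto $T$. Every point has a neighborhood on which $\CV_{w^0}$ has a lattice. So we can cover $Y$ by finitely many affinoid domains $Y_\nu$ with lattices whose images contain $T$. Intersecting them with the preimage of $T$, we get lattices $T_\nu$ with image $T$. Let $A^\circ\subset A$ be a lattice. The intersections of the $Y_\nu$ are compact, so for $t\gg0$ the lattices $T_\nu+p^{-t}A^\circ$ agree on them. They glue to $T_0$.

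Since $\Gr^0$ is open and $Y$ is compact, there is a closed ball $B$ of frames around $w^0$ such that $(y,w)\mapsto\iota_w(y)$ maps $Y\times B$ into $\Gr^0$. We pull back the local system to $Y\times B$. Let $Z\to Y\times B$ be the \'etale space which classifies a lattice $T'$ in it together with a surjection $T'/p^cT'\to T/p^cT$. The lattice $T_0$ gives a section of $Z$ over $Y\times\{w^0\}$.

An \'etale morphism is a local isomorphism at each point where it induces an isomorphism of completed residue fields \cite[Theorem 3.4.1]{Ber}. So our section extends to a unique germ of a section at every point of $Y\times\{w^0\}$. As this set is compact, the germs glue to a section over an open neighborhood. The neighborhood contains $Y\times B'$ for a smaller ball $B'$ around $w^0$, and the assertion holds for all $w\in B'(\BC_p)$. Finally, $B'$ contains good frames by Theorem~\ref{ThmGood}, because $K_0^\alg$ is dense in $\BC_p$.
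\end{proof}

\section{Questions}

We have made no effort to optimize the bound \eqref{EqR}. For $k=1$ and $r=1$, Definition~\ref{DefPhi} gives back $\ulD$ up to isomorphism. So for $G=\GL_n$, Hartl's list \cite[Theorem 9.3]{Har} describes the cases in which $r=1$ suffices for Theorem~\ref{ThmMain}\ref{Ma}. We do not know the smallest possible $r$ in the other cases.

We have also not determined the geometric monodromy group of $\CV$, or the $\ell$-adic cohomology of the tower $(\NN_{\wt K})_{\wt K}$. By Theorem~\ref{ThmDeg}\ref{Db}, these towers contain arbitrarily large pieces of the Rapoport-Zink tower among their subquotients. It would be interesting to know which representations of $J(\BQ_p)\times\GL_n(\BQ_p)$ occur in their cohomology, and whether the answer depends on the good frame $w$.

\end{document}
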